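\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{\textbf{Power sums and $p$-adic properties of Eisenstein series}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Chiriac and Jorza found the minimal 2-adic valuation of the coefficients of the Eisenstein series $G_k$, viewed as a polynomial in $G_4$ and $G_6$. We determine the whole 2-adic Newton polygon of this polynomial in every weight, and its minimal $p$-adic valuation for every prime $p$. The main tool is a comparison of $G_k$ with power sums over the torsion points of an elliptic curve. As an application, we show that the Faber polynomial of $E_k$ is irreducible for all weights $k=24\cdot 2^\alpha 3^\beta$.
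\end{abstract}

\maketitle

\section{Introduction}

The zeros of the normalized Eisenstein series $E_k$ are well understood as complex numbers: in the standard fundamental domain they lie on the unit circle \cite{RSD}. Much less is known about their arithmetic. For even $k\ge4$, write $k=12D+k'$ with $k'\in\{0,4,6,8,10,14\}$. The $j$-invariants of the non-elliptic zeros are the roots of the Faber polynomial $\varphi_k$, of degree $D$, defined by
\[ E_k=\Delta^DE_{k'}\,\varphi_k(j).\]
Gekeler \cite{Gekeler} observed that $\varphi_k$ appears always to be irreducible. Gonz\'alez \cite{Gonz} proved this when $D$ is a power of 2, by studying the rational numbers $w(a,k)$ in the expansion
\[ G_k:=2\zeta(k)E_k=\sum_{4a+6b=k}w(a,k)G_4^aG_6^b.\]
Let $s_p(k)$ be the sum of the base $p$ digits of $k$, and let $m_p(k)=\min_av_p(w(a,k))$. Confirming a conjecture of Gonz\'alez, Chiriac and Jorza \cite[Theorem 1]{CJ} used lacunary recurrences to prove that
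\begin{equation}\label{eq:CJ}
m_2(k)=\max\left(s_2(k)-2,\,0\right).
\end{equation}

This is the height of the lowest point of the 2-adic Newton polygon, that is, of the lower convex hull of the points $(a,v_2(w(a,k)))$. Our first theorem gives the entire polygon. Put
\[ W(a,b)=\frac{2a+3b}{a+b}\binom{a+b}{a}\in\Z,\qquad \kappa_k=\frac{(-1)^{k/2}}{1-2^{2-k}}\binom{1/2}{k/2}.\]

\begin{theorem}\label{t:cong}
Let $k=2n\ge4$. Then $v_2(\kappa_k)=s_2(k)-2$, and whenever $2a+3b=n$ we have
\[ \frac{w(a,k)}{\kappa_k}\equiv 15^a\,35^b\,W(a,b)\pmod{2n(n-1)\Z_{(2)}}.\]
The 2-adic Newton polygon of the numbers $w(a,k)$ is that of the numbers $W(a,b)$, shifted vertically by $s_2(k)-2$.
\end{theorem}

\noindent Formula \eqref{eq:CJ} follows from the congruence modulo 2 alone. When $k$ is not a power of 2, \cite{CJ} locates one coefficient attaining the minimum; we now see that $w(a,k)$ attains it exactly when $W(a,b)$ is odd. Computing the polygon gives the 2-adic valuation of every root of $\varphi_k$. Let $J_i=(2^i-(-1)^i)/3$.

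\begin{theorem}\label{t:roots}
Let $k=2n\ge4$, and write $n=2^fm$ with $m$ odd. If $m>1$, put $g=v_2(m-1)$. The roots of $\varphi_k$ in $\overline{\Q}_2$ have valuation $8$, with exactly the following exceptions.
\begin{enumerate}
\item If $f\ge1$ and $m>1$: $2^{f-1}$ roots of valuation $8-2^{1-f}$.
\item For each $0\le i\le f-2$ with $3\mid n+2^i$: $2^i$ roots of valuation $8+2^{1-i}$.
\item If $f=0$ and $m\equiv1\pmod3$: for each $1\le i<g$, a group of $J_i$ roots of valuation $8+1/J_i$.
\item If $f\ge1$, $m>1$ and $m\equiv1\pmod 3$: $L$ roots of valuation $8+1/L$, where $L=2^{f-1}J_{g+1}$.
\end{enumerate}
In particular, in every weight all roots have valuation between $7$ and $10$.
\end{theorem}

One might hope that $v_2(w(a,k))=s_2(k)-2+v_2(W(a,b))$ for every $a$. Proposition~\ref{p:single} shows that this holds for a proportion at least $5/8-o(1)$ of the coefficients in each weight, but that it can fail by an arbitrarily large amount.

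Next we extend \eqref{eq:CJ} to all primes. This determines the content of $G_k$ as a polynomial in $G_4$ and $G_6$.

\begin{theorem}\label{t:odd}
For every even $k\ge4$ we have
\begin{align*}
m_3(k)&=s_3(k)/2-1,\\
m_5(k)&=\begin{cases}s_5(k)/4-1&\text{if }k\equiv0\pmod4,\\ (s_5(k-1)-1)/4&\text{if }k\equiv2\pmod 4,\end{cases}\\
m_7(k)&=-v_7((k-1)!)+\begin{cases}7k/48-2-v_7(k)&\text{if }k\equiv0\pmod{48},\\ 7(k-2)/48+v_7(k-2)&\text{if }k\equiv2\pmod{48},\\ \lfloor(7k-9)/48\rfloor&\text{otherwise.}\end{cases}
\end{align*}
For $p\ge11$, we have $m_p(k)=-1-v_p(k!)$ if $(p-1)\mid k$, and $m_p(k)=-v_p((k-1)!)$ otherwise.
\end{theorem}

\noindent The case $p\ge11$ is a standard consequence of von Staudt's theorems; the substance lies in $p=3,5,7$. The rate $7/48=p/(p^2-1)$ is familiar from Katz's divisibility results for Bernoulli--Hurwitz numbers at supersingular primes \cite{Katz} (see also \cite{BK}), which concern a single CM curve. Two of our tools have earlier sources. Laurent expansions of functions with divisor supported on torsion points were used by Khuri-Makdisi \cite{KM} to relate Eisenstein series to those of weight one. For $p=5,7$ we also apply Lagrange inversion to the logarithm of a formal group, as is done in the theory of universal Bernoulli numbers \cite{Clarke}.

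Finally, Theorem~\ref{t:cong} has a 3-adic counterpart. Using the two together, we extend the irreducibility theorem of Gonz\'alez to a two-parameter family of weights. We do not settle Gekeler's question for general $k$.

\begin{theorem}\label{t:irred}
Let $k=24\cdot2^\alpha3^\beta$ with $\alpha,\beta\ge0$. Then $\varphi_k$ is irreducible over $\Q$.
\end{theorem}

\section{A sum over torsion points}

We regard $G_k$ as the lattice sum $\sum_{0\ne\omega\in\Lambda}\omega^{-k}$, for a lattice $\Lambda$ chosen so that $G_4$ and $G_6$ are algebraically independent over $\Q$. For a polynomial in $G_4$ and $G_6$, let $v_p$ denote the least valuation of its coefficients, so that $m_p(k)=v_p(G_k)$. This defines a valuation of $\Q(G_4,G_6)$. Valuations of this field will always be extended to its algebraic closure.

The Weierstrass function of $\Lambda$ is
\[\wp(z)=z^{-2}+\sum_{n\ge2}c_nz^{2n-2},\qquad c_n=(2n-1)G_{2n},\]
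and $(x,y)=(\wp,\wp'/2)$ parametrizes the curve
\[E:\ y^2=x^3+Ax+B,\qquad A=-15G_4,\quad B=-35G_6.\]

Fix a prime $p$. The letter $P=(x_P,y_P)$ will run over the $p^2-1$ points of order $p$ on $E$. A function on $E$ with divisor $p(P)-p(O)$ has a meromorphic $p$-th root on $\mathbb C$, which we normalize as
\[F_P(z)=z^{-1}+\lambda_P+\cdots.\]
Its Laurent coefficients are algebraic over $\Q(G_4,G_6)$, and depend on $P$ in a Galois-equivariant way. Also $F_{-P}(z)=-F_P(-z)$, so $\lambda_{-P}=-\lambda_P$. We set $\lambda_O=0$, and define $\phi_r(P)$ by
\[zF_P(z)=e^{\lambda_Pz}\sum_{r\ge0}\phi_r(P)\frac{z^r}{r!}.\]
Thus $\phi_0(P)=1$ and $\phi_1(P)=0$.

\begin{lemma}\label{l:sum}
For even $k\ge4$,
\begin{equation}\label{eq:sum}
(1-p^{2-k})\,k!\,G_k=k!\sum_P[z^k]\,zF_P(z)=\sum_P\sum_{r=0}^k\binom kr\lambda_P^{k-r}\phi_r(P).
\end{equation}
For $k=2$ the two sums vanish.
\end{lemma}

\begin{proof}
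We have $F_P(z+\omega)=\chi_P(\omega)F_P(z)$ for a character $\chi_P$ of $\Lambda/p\Lambda$. No elliptic function has degree one. Applying this to $F_P$ and to $F_P/F_{P'}$ shows that the $\chi_P$ are nontrivial and distinct, so they are all the nontrivial characters. Hence $\sum_PF_P$ is $p\Lambda$-periodic, and its only poles are simple ones, with residue $p^2-1$ on $p\Lambda$ and $-1$ on the rest of $\Lambda$.

Let $Z(z)=z^{-1}-\sum_{k\ge4}G_kz^{k-1}$ be the Weierstrass zeta function. Then $pZ(z/p)-Z(z)$ is also $p\Lambda$-periodic, with the same principal parts. Both functions are odd, so they are equal. Now compare coefficients.
\end{proof}

\begin{lemma}\label{l:int}
Let $v$ be a valuation of $\Q(G_4,G_6)$ with $v(p)=1$. Let $\rho\in\Q$, and suppose that $v(A)\ge-4\rho$, $v(B)\ge-6\rho$, and $v(x_P)\ge-2\rho$ for all $P$. Then
\[v(c_n)\ge-2n\rho,\qquad v(\phi_r(P))\ge-r\rho,\qquad v(\lambda_{P+P'}-\lambda_P-\lambda_{P'})\ge-\rho.\]
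\end{lemma}

\begin{proof}
By homogeneity we may rescale and assume that $\rho=0$. Then $A$, $B$, $x_P$ and $y_P$ are integral.

By the multiplication formula \cite[Exercise 3.7]{Silv}, $p^2\wp(pz)$ is the quotient of a monic polynomial in $\Z[A,B][x]$ of degree $p^2$ by $\prod_P(x-x_P)$. Therefore
\[p^2\wp(pz)=\wp(z)+\sum_{i\ge0}\beta_i\,\wp(z)^{-i}\]
with integral $\beta_i$. This expresses $(p^{2n}-1)c_n$ as an integer polynomial in the $\beta_i$ and $c_2,\dots,c_{n-1}$. By induction, every $c_n$ is integral.

Comparing poles and constant terms gives
\[\frac{F_P'}{F_P}=\lambda_P+\frac{y+y_P}{x-x_P}.\]
So the logarithmic derivative of $\sum\phi_r(P)z^r/r!$ is $1/z+(y+y_P)/(x-x_P)$, a power series in $z$ with integral coefficients. By Leibniz's rule and induction, the $\phi_r(P)$ are integral.

The last claim is clear if $P+P'=O$. Otherwise, let $y=\mu x+c$ be the line meeting $E$ in $P$, $P'$ and $P''=-P-P'$. Divisors and leading terms show that $F_PF_{P'}F_{P''}=\mu x+c-y$. Thus $\lambda_P+\lambda_{P'}+\lambda_{P''}=\mu$ (compare \cite{KM}), and so
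\begin{equation}\label{eq:slope}
(\lambda_P+\lambda_{P'}+\lambda_{P''})^2=x_P+x_{P'}+x_{P''}.
\end{equation}
The right-hand side is integral.
\end{proof}

\section{Proving the congruences}

\subsection{The prime 2}

Let $e_1,e_2,e_3$ be the roots of $x^3-15G_4x-35G_6$, and put $S_n=e_1^n+e_2^n+e_3^n$. Expanding $-\log(1-15G_4T^2-35G_6T^3)$ gives the Girard--Waring formula
\[S_n=\sum_{2a+3b=n}W(a,b)(15G_4)^a(35G_6)^b\qquad(n\ge1).\]

\begin{proof}[Proof of Theorem~\ref{t:cong}]
If $\nu$ is half an odd integer, then
\begin{equation}\label{eq:half}
v_2\left(\binom\nu i\right)=-i-v_2(i!)=-v_2((2i)!).
\end{equation}
Hence $v_2(\kappa_k)=k-2-v_2(k!)=s_2(k)-2$.

Put $u=z^2$ and $C(u)=1+\sum_{i\ge2}c_iu^i$. By Lemma~\ref{l:int}, or by \cite[Theorem 7]{Gonz}, the $c_i$ lie in $\Z_{(2)}[G_4,G_6]$. For $p=2$ and $P=(e,0)$ we have $F_P=\sqrt{\wp-e}$, so
\[zF_P=(C(u)-eu)^{1/2}=\sum_{l\ge0}\binom{1/2}l(-eu)^l\,C(u)^{1/2-l}.\]
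Lemma~\ref{l:sum} therefore reads
\[(1-2^{2-k})G_k=\sum_{d=0}^n(-1)^{n-d}\binom{1/2}{n-d}S_{n-d}\cdot[u^d]\,C(u)^{1/2-n+d}.\]
Since $C-1$ is divisible by $u^2$, only the powers $(C-1)^i$ with $2i\le d$ contribute to the last factor. That factor thus vanishes for $d=1$, and by \eqref{eq:half} it has valuation at least $-v_2(d!)$ in general. Also $\binom{1/2}{n-d}/\binom{1/2}n$ has the same valuation as $2^d\,n!/(n-d)!$. We obtain
\begin{equation}\label{eq:exp}
\frac{G_k}{\kappa_k}=S_n+\sum_{d=2}^n2^d\binom ndR_d\,S_{n-d},
\end{equation}
where $R_d\in\Z_{(2)}[G_4,G_6]$ has weight $2d$ and depends on $n$. Moreover, $R_2$ is a 2-adic unit times $G_4$. The congruence follows, because for $d\ge2$
\[2^d\binom nd=n(n-1)\,\frac{2^d}{d(d-1)}\binom{n-2}{d-2}\in2n(n-1)\Z_{(2)}.\]

The two extreme coefficients $W(a,b)$ in weight $k$ are among
\begin{equation}\label{eq:ends}
W(a,0)=2,\quad W(a,1)=n,\quad W(0,b)=3,\quad W(1,b)=n,\quad W(2,b)=\frac{n(n-1)}6.
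\end{equation}
By convexity, the Newton polygon of the $W(a,b)$ lies at height at most $v_2(n(n-1))$. By the congruence, $w(a,k)/\kappa_k$ and $W(a,b)$ have the same valuation as soon as either valuation is at most $v_2(n(n-1))$. So their polygons agree.
\end{proof}

To recover \eqref{eq:CJ}, write $n=2^fm$ with $m$ odd, and note that
\begin{equation}\label{eq:frob}
S_n\equiv S_m^{2^f}\pmod2.
\end{equation}
If $m>1$, the coefficient of $S_m$ with $b=1$ is odd, so $v_2(S_n)=0$. If $m=1$, then $S_m=0$ and $W(n/2,0)=2$, so $v_2(S_n)=1$.

\subsection{The prime 3}

The $x$-coordinates of the points of order 3 are the roots $x_1,\dots,x_4$ of
\begin{equation}\label{eq:quartic}
x^4-30G_4x^2-140G_6x-75G_4^2.
\end{equation}
Put $Q_n=x_1^n+\dots+x_4^n\in\Z[G_4,G_6]$, and $\kappa_k'=\frac12\,3^{k/2}(1-3^{2-k})\,k!$. Legendre's formula gives $v_3(\kappa_k')=2-s_3(k)/2$.

\begin{proposition}\label{p:three}
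Let $k=2n\ge4$. The coefficient of $G_4^aG_6^b$ in $\kappa_k'G_k-Q_n$ has 3-adic valuation at least $v_3(k(k-1))+(a+1)/2$.
\end{proposition}

\begin{proof}
Consider the valuation $v\left(\sum r_{a,b}G_4^aG_6^b\right)=\min\left(v_3(r_{a,b})-a/2\right)$. The polynomial \eqref{eq:quartic} is $v$-integral, so Lemma~\ref{l:int} applies with $p=3$ and $\rho=0$. Taking $P=P'=P''$ in \eqref{eq:slope} gives $\lambda_P^2=x_P/3$.

Multiply \eqref{eq:sum} by $3^n/2$. The terms with $r=0$ add up to $Q_n$, and those with $r=1$ vanish. A term with $r\ge2$ has valuation at least
\[\frac r2+v_3\left(\binom kr\right)\ge v_3(k(k-1))+\frac r2-v_3(r(r-1))\ge v_3(k(k-1))+\frac12.\qedhere\]
\end{proof}

\section{The 2-adic Newton polygon}\label{s:polygon}

Let $a_0\in\{0,1,2\}$ be the least exponent of $G_4$ in weight $k$, and put
\[H_k(X)=\sum_{i=0}^Dw(a_0+3i,k)X^i.\]
By Theorem~\ref{t:cong}, its extreme coefficients are nonzero. As modular forms, $G_4=\pi^4E_4/45$ and $G_6=2\pi^6E_6/945$. So $X=G_4^3/G_6^2$ is related to $j$ by
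\begin{equation}\label{eq:mobius}
X=\frac{49j}{20(j-1728)},\qquad j=\frac{1728\cdot20X}{20X-49},
\end{equation}
and $\varphi_k(j)$ is a constant multiple of $(j-1728)^DH_k(X)$. If $v_2(X)>-2$, then $v_2(j)=8+v_2(X)$.

\begin{proof}[Proof of Theorem~\ref{t:roots}]
By Theorem~\ref{t:cong}, we may work with the points $(a,v_2(W(a,b)))$, where $a\equiv-n\pmod3$ and $0\le a\le n/2$. A segment of the polygon along which $a$ grows by $3L$ and the height drops by $h$ accounts for $L$ roots of $H_k$ of valuation $h/L$. We will always have $h/L\ge-1$, so these give $L$ roots of $\varphi_k$ of valuation $8+h/L$. It remains to list the segments that are not horizontal.

\medskip
\noindent\textbf{Rising segments.} If $f=0$ or $m=1$, the right endpoint has minimal height, so there are none. Otherwise, by \eqref{eq:frob}, the last odd coefficient has $b=2^f$, while the endpoint $b=0$ has height 1. This gives (1).

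\medskip
If $3\mid n$ or $n\equiv5\pmod6$, the left endpoint has height 0 by \eqref{eq:ends}, and there are no falling segments. Two cases remain. Let $\alpha_i$ be the least integer with $\alpha_i\ge2^i$ and $\alpha_i\equiv2\pmod3$. It equals $2^i$ for odd $i$ and $2^i+1$ for even $i$, so
\[\alpha_{i+1}-\alpha_i=3J_i,\qquad 2\alpha_i-1=3J_{i+1}.\]

\medskip
\noindent\textbf{Falling segments for $n\equiv1\pmod6$.} Write $n=3M+1$ and $a=3c+2$. Then $v_2(M)=g$, $\alpha_g\le n/2$, and
\[W(a,b)=n\,\frac{(M+c)(M+c-1)\cdots(M-2c)}{a!}.\]
For $a\le\alpha_g$ we have $2c<2^g$, and hence $v_2(W(a,b))=g-\theta(a)$, where
\[\theta(a)=v_2\left(\frac{a!}{c!\,(2c)!}\right)=2+2s_2(c)-s_2(a)=\sum_{t\ge1}\left(\left\lfloor\frac{3c+2}{2^t}\right\rfloor-\left\lfloor\frac c{2^t}\right\rfloor-\left\lfloor\frac{2c}{2^t}\right\rfloor\right).\]
The residues of $c$ and $2c$ modulo $2^t$ add up to at most $2^{t+1}-3$, so each summand is at most 1. Thus $\theta(a)\le\lfloor\log_2a\rfloor$, and $\theta(a)\le i$ for $a<\alpha_{i+1}$. For $a=\alpha_i$ we have $s_2(c)=\lfloor i/2\rfloor$, which gives $\theta(\alpha_i)=i$.

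Since the $J_i$ are nondecreasing, the falling part of the polygon is the broken line through the points $(\alpha_i,g-i)$, $1\le i\le g$. This gives (3). It also shows that the first odd coefficient occurs at $a=\alpha_g$.

\medskip
\noindent\textbf{Falling segments for even $n$ prime to 3.} From $W(a,b)=\frac na\binom{a+b-1}{a-1}$ we get
\[v_2(W(a,b))\ge f-v_2(a).\]
Call $i\in\{0,\dots,f\}$ admissible if $3\mid n+2^i$. The admissible $i$ form one parity class, and the least of them gives the left endpoint $a=2^i$. Each of them satisfies $2^i\le n/2$, because $f$ is admissible only if $m\equiv2\pmod 3$. For $a=2^i$ with $i$ admissible, $2^i$ divides $a+b$. The binomial coefficient is then odd by Lucas's theorem, and the height is exactly $f-i$.

The value $2^{i+1}$ is in the wrong class modulo 3. So all points with $2^i<a<2^{i+2}$ have $v_2(a)\le i$, and height at least $f-i$. The segments from $(2^i,f-i)$ to $(2^{i+2},f-i-2)$ are those in (2).

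If $m\equiv2\pmod3$, this chain ends at height 0. If $m\equiv1\pmod3$, it ends at $(2^{f-1},1)$, which is the right endpoint when $m=1$. When $m>1$, the previous case and \eqref{eq:frob} place the first odd coefficient at $a=2^f\alpha_g$. This yields one more segment, flatter than the preceding ones, with drop 1 and $3L=2^{f-1}(2\alpha_g-1)$. This gives (4).
\end{proof}

The expansion \eqref{eq:exp} also reaches coefficients above the polygon.

\begin{proposition}\label{p:single}
Let $4a+6b=k$ and $N=a+b$.
\begin{enumerate}
\item[(a)] Suppose that $4\nmid N-1$, and that $2^{l+2}\nmid N-l$ for $2\le l<N$. Then
\[v_2(w(a,k))=s_2(k)-2+v_2(W(a,b)).\]
This applies to at least $5D/8-O(\log k)$ of the $D+1$ coefficients.
\item[(b)] If $(a,b)=(2^t-1,2)$ with $t\ge3$, the left-hand side is $3$ and the right-hand side is $t+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the coefficient of $G_4^aG_6^b$ in \eqref{eq:exp}, and divide by that of $S_n$. A monomial $G_4^{a'}G_6^{b'}$ of $R_d$, with $a'\le a$, $b'\le b$ and $l=a'+b'<N$, contributes a 2-adic integer times
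\begin{equation}\label{eq:ratio}
2^d\binom{n-1}d\,\frac{a!}{(a-a')!}\,\frac{b!}{(b-b')!}\,\frac1{(N-1)\cdots(N-l)},\qquad d=2a'+3b'\ge2l.
\end{equation}
The contribution with $l=N$ has positive valuation, since then $d=n$ and $W(a,b)\le3\cdot2^{N-1}<2^n$.

(a) The product $(N-1)\cdots(N-l)$ has valuation at most $v_2((l-1)!)+\max_{i\le l}v_2(N-i)$, which is less than $2l$ by hypothesis. So every contribution \eqref{eq:ratio} has positive valuation, and the formula follows. In a fixed weight, $N$ runs over $D+1$ consecutive integers. Only $l=O(\log k)$ can violate the hypothesis, and the excluded classes have total density at most $\frac14+\sum_{l\ge2}2^{-l-2}=\frac38$.

(b) Here $N-1=2^t$, $n=2^{t+1}+4$ and $W(a,b)=2^{t-1}n$, so the right-hand side is $t+1$. Since $R_2$ is a unit times $G_4$, the pair $(a',b')=(1,0)$ contributes with valuation exactly $2-t<0$. Any other contribution \eqref{eq:ratio} has valuation at least $d-t-v_2((l-1)!)\ge3-t$. Hence the left-hand side is $(t+1)+(2-t)$.
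\end{proof}

\section{The minimum at odd primes}

In this section we prove Theorem~\ref{t:odd}. We write $v=v_p$ and $\mathcal G_k=(k-1)!\,G_k$.

\subsection{Case 1: \texorpdfstring{$p\ge11$}{p>=11}}

The numbers $1/45$ and $2/945$ are $p$-adic units, and the modular forms with Fourier coefficients in $\Z_{(p)}$ make up the ring $\Z_{(p)}[E_4,E_6]$. So $v(\mathcal G_k)$ is the least valuation of a coefficient of
\[(2\pi i)^{-k}\mathcal G_k=-\frac{B_k}k+2\sum_{l\ge1}\sigma_{k-1}(l)q^l,\]
where $B_k$ is the Bernoulli number. By von Staudt's theorems, $v(B_k)=-1$ if $(p-1)\mid k$, and $v(B_k/k)\ge0$ otherwise. The formula follows.

\subsection{Case 2: \texorpdfstring{$p=3$}{p=3}}

Since $a\equiv k\pmod3$, either $3\mid k(k-1)$ or $a\ge2$. Valuations of rational numbers are integers, so in both cases Proposition~\ref{p:three} gives $\kappa_k'G_k\equiv Q_n\pmod9$.

In characteristic 3, the quartic \eqref{eq:quartic} becomes $x(x^3+G_6)$, which has a zero root and a triple root. Hence $3\mid Q_n$. Expanding $-\log(1-30G_4T^2-140G_6T^3-75G_4^2T^4)$, we find that the coefficient of $Q_n$ with the least exponent of $G_4$ is
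\[3\cdot140^b,\qquad30n\cdot140^b,\qquad\left(75+450(b+1)\right)n\cdot140^b\]
for $n=3b$, $3b+2$, $3b+4$ respectively. Each has valuation 1. Thus $m_3(k)=1-v_3(\kappa_k')=s_3(k)/2-1$.

\subsection{An expansion in the formal group}

Let $p\in\{5,7\}$ and $R=\Z_{(p)}[A,B]$. In the parameter $t_0=-x/y$, the expansions of $x$ and of
\[dz=\sum_{l\ge0}b_lt_0^l\,dt_0=(1+2At_0^4+3Bt_0^6+\cdots)\,dt_0\]
have coefficients in $R$ \cite[IV.1]{Silv}, and $b_l$ has weight $l$. By Cartier's theorem \cite[Theorem A2.1.18]{Rav}, deleting from the logarithm of a formal group law over $R$ all terms whose degree is not a power of $p$ gives the logarithm of a law strictly isomorphic to it over $R$. So there is a parameter $t$ with
\[z=t+\sum_{r\ge1}\ell_rt^{p^r},\qquad\ell_r=\frac{b_{p^r-1}}{p^r},\qquad x=\sum_{h\ge-2}\xi_ht^h,\]
where $\xi_{-2}=1$ and $\xi_h\in R$ has weight $h+2$. In particular, only even $h$ occur.

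We have $\mathcal G_k=(k-3)!\operatorname{Res}z^{2-k}\,dx$. Computing this residue in $t$ by the multinomial theorem gives
\begin{equation}\label{eq:lagrange}
\mathcal G_k=\sum T,\qquad T=(-1)^{\sum i_r}\,h\,\xi_h\,\frac{(N+h-1)!}{\prod i_r!}\prod\ell_r^{i_r},\qquad N=\sum i_rp^r.
\end{equation}
The sum is over even $h\ge-2$, $h\ne0$, and $i_1,i_2,\ldots\ge0$ such that
\[k=h+2+\sum i_r(p^r-1).\]
Since $v((ip^r)!/i!)=i(p^r-1)/(p-1)$, we have
\begin{equation}\label{eq:term}
v(T)=\frac{k-2-h}{p-1}+\sum i_rv(\ell_r)+C+\begin{cases}v(h!\,\xi_h)&\text{if }h>0,\\-s-v(i_s)&\text{if }h=-2.\end{cases}
\end{equation}
For $h>0$, the number $C\ge0$ is the valuation of the multinomial coefficient with parts $h-1,\,pi_1,\,p^2i_2,\ldots$. For $h=-2$, we have used $v((N-3)!)=v((N-1)!)$. There $s$ is any index with $i_s>0$, and $C$ is the valuation of the multinomial coefficient with parts $p^si_s-1$ and $p^ri_r$ for $r\ne s$. By Kummer's theorem, $C=0$ exactly when the parts add up in base $p$ without a carry.

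\subsection{Case 3: \texorpdfstring{$p=5$}{p=5}}

Here $v(A)=v(B)=1$, so an element of $R$ of weight $l$ has valuation at least $\lceil l/6\rceil$. Hence $v(\ell_r)\ge(5^r-1)/6-r\ge r$ for $r\ge2$. Also $\ell_1=-6G_4$ and $\xi_4=c_3=5G_6$. For $h>0$,
\[v(h!\,\xi_h)-\frac{h+2}4\ge\left\lfloor\frac h5\right\rfloor+\left\lceil\frac{h+2}6\right\rceil-\frac{h+2}4.\]
The right-hand side is nonnegative for even $h\ne4$, and both sides equal $-1/2$ for $h=4$.

It follows from \eqref{eq:term} that $v(T)\ge k/4$, unless $h\in\{-2,4\}$ and $i_r=0$ for all $r\ge2$. Each weight has exactly one such term, and it has $C=0$. If $4\mid k$, it has $h=-2$ and valuation $k/4-1-v(k)$. If $k\equiv2\pmod4$, it has $h=4$ and valuation $(k-2)/4$. This is therefore $v(\mathcal G_k)$, and Legendre's formula gives $m_5(k)$.

\subsection{Case 4: \texorpdfstring{$p=7$}{p=7}}

Now $v(A)=0$, $v(B)=1$ and $\ell_1=-15G_6$. When $B=0$ one has $dz=(1-4At_0^4)^{-1/2}dt_0$. By weight, it follows that $b_{48}\equiv\binom{24}{12}A^{12}\pmod{B^2}$. The binomial coefficient has valuation 1. So $v(\ell_2)=-1$, and $7\ell_2$ reduces modulo 7 to a multiple of $G_4^{12}$.

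When $B=0$ we also have $z=t+O(t^{49})$. Thus $\xi_{4i-2}\equiv d_i(3G_4)^i\pmod B$ for $1\le i\le9$, where $d_i(3G_4)^i$ is the value of $c_{2i}$ at $G_6=0$. The equation $\wp''=6\wp^2+2A$ gives
\[d_1=1,\qquad(2i-3)(4i+1)d_i=3\sum_{0<l<i}d_ld_{i-l}\quad(i\ge2).\]
Hence $d_2,\dots,d_5$ equal $\frac13,\frac2{39},\frac5{663},\frac2{1989}$, and $d_6,\dots,d_9\equiv6,2,6,0\pmod7$. Moreover, $B$ divides $\xi_h$ when $4\mid h$, by weight. We record that
\begin{equation}\label{eq:xi}
v(\xi_2)=v(\xi_6)=v(\xi_{26})=0,\qquad v(\xi_{20}),\ v(\xi_{34}),\ v(\xi_{48})\ge1.
\end{equation}

\medskip
\noindent\textbf{The lower bound.} Put $\epsilon(T)=48v(T)-7k$ and $\eta_r=48v(\ell_r)+7^r-1$. Then $\eta_1=6$, $\eta_2=0$, and $\eta_r\ge7^r-1-48r\ge48r$ for $r\ge3$. Formula \eqref{eq:term} becomes
\[\epsilon(T)=\sum i_r\eta_r+48C+\begin{cases}\delta(h)&\text{if }h>0,\\-48(s+v(i_s))&\text{if }h=-2,\end{cases}\]
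where $\delta(h)=h-8s_7(h)-14+48v(\xi_h)$. If $h=h_0+7h_1+49u$ with $0\le h_0,h_1\le6$, then
\[\delta(h)=-14-7h_0-h_1+(49u-8s_7(u))+48v(\xi_h).\]
Thus $\delta(h)\ge-21$ if $h\ge49$, and $\delta(h)\ge-14$ if $v(\xi_h)\ge1$. For even $h<49$, the inequality $7h_0+h_1>42$ holds only for $h=20,34,48$. By \eqref{eq:xi}, we conclude that $\delta(h)\ge-56$ for all $h>0$.

A term with $i_r>0$ for some $r\ge3$ has $\epsilon(T)\ge0$. A term with $h=-2$ and $i_1>0$ has $\epsilon(T)\ge6i_1-48-48v(i_1)\ge-54$. So $\epsilon(T)\ge-56$ for all terms, with one exception. If $48\mid k$, the term with $h=-2$ and $i_2=k/48$ has $\epsilon(T)=-48(2+v(k))$. This proves the theorem when $48\mid k$. For all other $k$ we obtain
\begin{equation}\label{eq:lower}
v(\mathcal G_k)\ge\left\lceil\frac{7k-56}{48}\right\rceil=\left\lfloor\frac{7k-9}{48}\right\rfloor.
\end{equation}

\medskip
\noindent\textbf{Attaining the bound.} Suppose that $48\nmid k$ and $k\not\equiv2\pmod{7\cdot48}$. Write $k=48q+k_0$ with $4\le k_0\le50$. Let $T_0$ be the term with $i_2=q$, with $i_r=0$ for $r\ge3$, and with $h,i_1$ as follows.
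\[\begin{array}{c|c|c|c}
k_0&h&i_1&\epsilon(T_0)\\\hline
4,10,16,22&2&0,\dots,3&-28+6i_1\\
28,34,40,46&26&0,\dots,3&-52+6i_1\\
8,14,\dots,50&6&0,\dots,7&-56+6i_1\\
6,12,\dots,36&-2&1,\dots,6&-48+6i_1\\
42&-2&7&-54
\end{array}\]
In every case $C=0$, where we take $s=1$ if $h=-2$, and use $7\nmid q+1$ if $k_0=50$. Since $\epsilon(T_0)\le-10$, the valuation of $T_0$ equals the bound \eqref{eq:lower}. After division by $7^{v(T_0)}$, the term $T_0$ reduces modulo 7 to a single monomial, of degree $i_1$ in $G_6$.

We show that this monomial is not cancelled. Let $T'\ne T_0$ be a term with indices $h',i_r'$ and $\epsilon(T')=\epsilon(T_0)$. Then $i_r'=0$ for $r\ge3$.

If $v(\xi_{h'})\ge1$, then $-14\le\epsilon(T')\le-10$. This forces $i_1'=0$ and $v(\xi_{h'})=1$, so the reduction of $T'$ has degree at most 1 in $G_6$. But the table shows that $i_1\ge3$ when $\epsilon(T_0)\ge-14$.

If $v(\xi_{h'})=0$, the reduction of $T'$ is a monomial of degree $i_1'$ in $G_6$. Suppose that $i_1'=i_1$. Then $h'\equiv h\pmod{48}$ and $h'>h$. If $h'\ge49$, we get $\epsilon(T')\ge-21+6i_1>\epsilon(T_0)$. The only other possibility is $(h,h')=(-2,46)$, for which $\epsilon(T')\ge-48+6i_1+48C$. For $i_1\le6$, adding $45$ and $7i_1$ produces a carry, and for $i_1=7$ we have $\epsilon(T')\ge-6$. Again $\epsilon(T')>\epsilon(T_0)$, a contradiction.

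Hence equality holds in \eqref{eq:lower}, which is the assertion of the theorem for these weights.

\medskip
\noindent\textbf{The remaining weights.} We must still show that $v(\mathcal G_{48q+2})=7q+v(q)$ when $7\mid q$. We deduce this from the weights $48$, $50$ and $98$ by interpolation, using Lemma~\ref{l:sum}.

The reduction $y^2=x^3+Ax$ of $E$ is supersingular. So the 7-division polynomial $7x^{24}+\cdots$ reduces to a nonzero constant, and its reciprocal polynomial is Eisenstein. Therefore the $x_P$ have valuation $-1/24$, and are conjugate over the completion of $\Q(G_4,G_6)$. Lemma~\ref{l:int} applies with $\rho=1/48$, and all the $\lambda_P$ have the same valuation $-\nu$. For $k=48$, the left-hand side of \eqref{eq:sum} has valuation $-46+5=-41$. This forces $\nu>1/48$.

Let $\lambda$ be one of the $\lambda_P$, and consider the units $\mu_P=\lambda_P/\lambda$. They are additive in $P$ modulo the ideal $I$ of elements of valuation at least $\min(1,\nu-1/48)$. Since $7\in I$, the polynomial $Y\prod_P(Y-\mu_P)$ is additive modulo $I$. That is,
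\[\prod_P(Y-\mu_P)\equiv Y^{48}+\alpha Y^6+\beta\pmod I,\]
where $\alpha$ and $\beta$ denote the corresponding coefficients of the left-hand side. By Newton's identities, $\sum\mu_P^{48}\equiv-48\beta$, which is a unit. So for $k=48$ the right-hand side of \eqref{eq:sum} has valuation $-48\nu$. Hence $\nu=41/48$, and $I$ is defined by $v\ge5/6$.

By Galois invariance, $\lambda^{42}\alpha$ lies in $\Q(G_4,G_6)$, on which $v$ takes integer values. As $\alpha$ is integral and $42\nu\equiv7/8\pmod\Z$, we get $\alpha\in I$. Thus the $\mu_P^{48}$ are all congruent modulo $I$. One of them is 1, so
\[v(\mu_P^{48}-1)\ge5/6,\qquad\text{and also}\qquad v(\lambda_P^{-r}\phi_r(P))\ge5r/6.\]

For $q\ge0$, let $\Psi(q)$ be $\lambda^{-k}$ times the right-hand side of \eqref{eq:sum} for $k=48q+2$:
\[\Psi(q)=\sum_P\mu_P^2\,(\mu_P^{48})^q\sum_{r\ge0}\binom{48q+2}r\lambda_P^{-r}\phi_r(P).\]
By Lemma~\ref{l:sum}, $\Psi(0)=0$, and for $q\ge1$
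\begin{equation}\label{eq:Psi}
v(\Psi(q))=\frac{41}{24}+v(48q+2)+v(\mathcal G_{48q+2})-7q.
\end{equation}
The functions $\sum_l\gamma_l\binom ql$ with $v(\gamma_l)\ge5l/6$ form a ring. This ring contains $(\mu_P^{48})^q$. It also contains each term of the inner sum, since $\binom{48q+2}r$ is an integer-valued polynomial of degree $r$. So $\Psi$ has such an expansion, with $\gamma_0=0$. Modulo elements of valuation at least $5/2$, we get
\[\frac{\Psi(q)}q=\sum_{l\ge1}\frac{\gamma_l}l\binom{q-1}{l-1}\equiv\gamma_1+\frac{\gamma_2}2(q-1).\]
We know that $v(\mathcal G_{50})=7$ and $v(\mathcal G_{98})=14$. By \eqref{eq:Psi}, $v(\Psi(1))=41/24$, while $v(\Psi(2))=41/24+2>5/2$. Hence $\Psi(q)/q\equiv(2-q)\Psi(1)$. For $7\mid q$ this gives $v(\Psi(q))=41/24+v(q)$, and \eqref{eq:Psi} yields $v(\mathcal G_{48q+2})=7q+v(q)$. This completes the proof of Theorem~\ref{t:odd}.\qed

\section{An application to Faber polynomials}

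The irreducibility results in \cite{Gonz} and \cite{CJ} come from a 2-adic Newton polygon with a single side. By Theorem~\ref{t:roots}, the polygon of $\varphi_{12D}$ has a horizontal part in the variable $X$ as soon as $D$ is not a power of 2. We show instead that the congruences force ramification at every root: enough at 2 to account for the 2-part of $D$, and enough at 3 to account for its 3-part.

\medskip
\noindent\textbf{Theorem~\ref{t:irred}.} \textit{Let $k=24\cdot2^\alpha3^\beta$ with $\alpha,\beta\ge0$. Then $\varphi_k$ is irreducible over $\Q$.}

\begin{proof}
Write $k=2n=2^u3^t$, with $u\ge3$ and $t\ge1$, so that $D=2^{u-2}3^{t-1}$. By \eqref{eq:mobius}, it is enough to treat $H_k$. We prove that every root $X_0\in\overline\Q_p$ of $H_k$ has degree over $\Q_p$ divisible by $2^{u-2}$ if $p=2$, and by $3^{t-1}$ if $p=3$. The degree of any rational factor is then divisible by $D$, as required.

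In each case we specialize $G_4$ and $G_6$ to elements of $\overline\Q_p$ with $G_4^3/G_6^2=X_0$, so that $G_k=0$. We put $K=\Q_p(G_4,G_6)$, and denote reduction to $\overline{\mathbb F}_p$ by a bar.

\medskip
\noindent\textbf{The prime 2.} Since $3\mid n$, Section~\ref{s:polygon} shows that $v_2(X_0)\le0$. Take $G_4=1$ and $G_6=X_0^{-1/2}$. These are integral, and $[K:\Q_2(X_0)]\le2$. Theorem~\ref{t:cong} gives $S_n\equiv0\pmod4$.

Let $q=2^{u-1}$ and $Y_i=e_i^{3^t}$, and let $\sigma_1,\sigma_2,\sigma_3\in K$ be the elementary symmetric functions of the $Y_i$. Squaring the congruence $\sigma_1^{q/2}\equiv\sum Y_i^{q/2}\pmod2$, we obtain
\[\sigma_1^q\equiv S_n+2\sigma_2^{q/2}\equiv2\sigma_2^{q/2}\pmod4.\]
In particular, $\bar\sigma_1=0$. If $\sigma_2$ is a unit, then $v_2(\sigma_1)=1/q$. So $q$ divides $[K:\Q_2]$, which suffices.

Suppose instead that $\bar\sigma_2=0$. Then $\bar Y_i^3=\bar\sigma_3$ for all $i$. As $G_4=1$, some $\bar e_i$ is nonzero, so all of them are. Hence $\tau=\bar e_2/\bar e_1$ and $1+\tau=\bar e_3/\bar e_1$ are $3^{t+1}$-th roots of unity. Since $2^{3^t}\equiv-1\pmod{3^{t+1}}$, a power of Frobenius inverts both. Thus $1+\tau^{-1}=(1+\tau)^{-1}$, that is, $\tau^2+\tau+1=0$. Then $\tau^3=(1+\tau)^3=1$, so the $\bar Y_i$ are all equal. This contradicts $\bar\sigma_1=0$.

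\medskip
\noindent\textbf{The prime 3.} If $v_3(X_0)\ge-3/2$, take $G_6=1$ and $G_4=X_0^{1/3}$. Otherwise, take $G_4=3^{-1/2}$ and $G_6=(G_4^3/X_0)^{1/2}$. In both cases $[K:\Q_3(X_0)]\le4$, $v_3(G_4)\ge-1/2$ and $v_3(G_6)\ge0$. The quartic \eqref{eq:quartic} is integral, and reduces to
\[x^4+b_1x+b_0\qquad\text{with }(b_0,b_1)\ne(0,0).\]
Since $3\mid k$, Proposition~\ref{p:three} gives $v_3(Q_n)\ge3/2$.

Let $q=3^t$ and $Y_i=x_i^{2^{u-1}}$, and let $\sigma_1,\dots,\sigma_4\in K$ be the elementary symmetric functions of the $Y_i$. Those of the $Y_i^{q/3}$ are congruent to the $\sigma_l^{q/3}$ modulo 3. Newton's identity for a sum of cubes therefore gives
\[Q_n\equiv\sigma_1^q+3(\sigma_3-\sigma_1\sigma_2)^{q/3}\pmod9.\]
In particular, $\bar\sigma_1=0$. If $\sigma_3$ is a unit, then $v_3(\sigma_1)=1/q$. So $q$ divides $[K:\Q_3]$, which suffices.

Suppose instead that $\bar\sigma_3=0$. Then $b_0\ne0$, for otherwise the reduced quartic would have a zero root and a nonzero triple root, and $\bar\sigma_3$ would be nonzero. The polynomial $\prod(Y-\bar Y_i)$ is even and has nonzero roots. We may thus number the roots so that $\bar Y_2=-\bar Y_1$ and $\bar Y_4=-\bar Y_3$.

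The square roots of the $\bar x_i$ are the nonzero roots of the separable additive polynomial $\mu^9+b_1\mu^3+b_0\mu$, whose roots form a plane over $\mathbb F_3$. Hence, for some $\tau\notin\mathbb F_3$,
\[(\bar x_1:\bar x_2:\bar x_3:\bar x_4)=\left(1:\tau^2:(1+\tau)^2:(1-\tau)^2\right).\]
With $\theta=(1+\tau)/(1-\tau)$, we obtain $\tau^{2^u}=\theta^{2^u}=-1$. Because $u\ge3$, we have $3^{2^{u-2}}\equiv1+2^u\pmod{2^{u+1}}$. So a power of Frobenius sends $\tau$ to $-\tau$ and $\theta$ to $-\theta$. But replacing $\tau$ by $-\tau$ turns $\theta$ into $1/\theta$. Therefore $\theta^2=-1$, which contradicts $\theta^{2^u}=-1$.
\end{proof}

\end{document}
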